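\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\bi}{\mathfrak{b}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\qQ}{\mathcal{Q}}

\title{Commuting elements and hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Okay's theorem on the classifying space for commutativity of an extraspecial group of order $p^{2r+1}$, $r\geq 2$: its universal cover is a wedge of $r$--spheres. The cover is modeled by the complex of pairwise orthogonal vectors in an affine space. The vertex stars of this complex are cut out by affine hyperplanes, so its connectivity follows from the nerve theorem by induction. The proof also gives the fundamental group and the number of spheres.
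\end{abstract}

\maketitle

\section{Introduction}

The commuting tuples in a group $G$ form a simplicial subset $B(2,G)$ of the classifying space $BG$. It is the first stage of a filtration defined by Adem, Cohen and Torres Giese \cite{ACT12}, and it classifies principal bundles with commuting transition functions \cite{AG15}. Extraspecial groups gave the first examples of finite groups for which this space is not aspherical \cite{O14}. For these groups Okay computed the fundamental group in \cite{O14,O15} and the homotopy type of the universal cover in \cite{O18}. The purpose of this paper is to obtain both from one short argument.

The proof in \cite{O18} takes the fundamental group as input and identifies the universal cover with a coset poset of a Heisenberg group. That poset is decomposed as a homotopy colimit, and a Mayer--Vietoris sequence is split by explicit homotopy sections. The pieces are then treated with Quillen's theorem on spherical fibers \cite{Q78}, which requires the sphericity of several auxiliary families of posets. One can also recognize the poset as an open hemisphere complex in a symplectic building and appeal to Schulz \cite[Theorem B]{S13}. This moves the work into the CAT(1) geometry of buildings and a delicate filtration of the closed hemisphere complex.

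We use none of these results. Apart from elementary homotopy theory, the only tool we quote is the nerve theorem. With it we prove the main theorem of \cite{O18} in full, for all primes at once.

\begin{thm}[Okay]\label{main}
Suppose that $E$ is an extraspecial $p$--group whose Frattini quotient has rank $2r\geq 4$, and put
$$
\pi=\ker\big(E\times E\rightarrow E/[E,E],\;\; (g,h)\mapsto gh[E,E]\big).
$$
Define $d(p,r)$ by
\begin{equation}\label{d}
(-1)^rd(p,r)+1=\sum_{j=0}^r (-1)^{r-j}\, p^{2r+1-j+(r-j)^2} \prod_{t=0}^{j-1} \frac{p^{2r-t}-p^{t}}{p^j-p^t},
\end{equation}
where the empty product is $1$. Then $B(2,E)$ fits into a homotopy fibration sequence
$$
\bigvee^{d(p,r)} \sS^r \rightarrow B(2,E)\rightarrow B\pi .
$$
\end{thm}

The long exact sequence and the Serre spectral sequence of this fibration give the following. In particular the fundamental group is now a consequence of the theorem rather than an ingredient of its proof.

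\begin{cor}
In the situation of Theorem \ref{main} we have $\pi_1B(2,E)\cong\pi$ and $\pi_rB(2,E)\cong \ZZ^{d(p,r)}$. Moreover $H^i(B(2,E),R)\cong H^i(\pi,R)$ for $i<r$ and every commutative ring $R$.
\end{cor}

The idea is to consider, for an \emph{arbitrary} affine subspace $A$ of a space with an alternating form, the complex $K(A)$ of sets of pairwise orthogonal vectors in $A$. The star of a vertex $a$ is $K(A\cap a^\perp)$. Therefore intersections of stars are again complexes of the same kind, and the nerve of the cover by stars is the nerve of a hyperplane arrangement. This is all that is needed for an induction (Theorem \ref{connected}).

Several ingredients come from earlier work. The group $\pi$, the maps $\delta$ and $\varphi$ of \S\ref{secapp}, and the passage to a symplectic space of dimension $2r+2$ appear in \cite{O15,O18}. The resulting geometry is known as a symplectic affine polar space, see \cite{PZ12}. Our simplicial models are analogous to those of Antol\'in-Camarena and Villarreal \cite{AV19} for the homotopy fiber of $B(2,G)\rightarrow BG$. The closest precedent for the induction is Kahle's proof \cite[Theorem 3.1]{K09} of a theorem of Meshulam, in which a clique complex is covered by its vertex stars. There the nerve is highly connected because every small set of vertices has a common neighbor. In our complex this fails already for pairs of vertices, and the hyperplane arrangement takes the place of that hypothesis. Covers by orthogonal complements are used for other symplectic posets by van der Kallen and Looijenga \cite{KL11}.

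In \S\ref{preliminaries} we state the nerve theorem and prove a standard lemma on arrangements. The connectivity of $K(A)$ is established in \S\ref{covering}. In \S\ref{flats} we specialize to the affine space attached to an extraspecial group and count the spheres. Theorem \ref{main} is deduced in \S\ref{secapp}.

\section{Preliminaries}\label{preliminaries}

This section collects the general facts that we need. A space is $(-1)$--connected if it is non-empty, and every space is $k$--connected for $k\leq -2$.

\subsection{Complexes and posets}
Topological statements about a poset refer to its complex of chains. We use two elementary facts. First, poset maps $f,f'$ with $f(x)\leq f'(x)$ for all $x$ are homotopic \cite[1.3]{Q78}. Second, attaching a cone to a $k$--connected complex along a $(k-1)$--connected subcomplex gives a $k$--connected complex. The latter follows from the theorems of van Kampen, Mayer--Vietoris and Hurewicz.

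The \emph{nerve} of a finite family $(X_i)_{i\in I}$ of non-empty sets is the simplicial complex of those non-empty $J\subset I$ for which $\bigcap_{i\in J}X_i\neq\emptyset$. Repetitions in the family are allowed.

\begin{thm}[Nerve theorem]\label{nerve}
Let a CW complex $X$ be the union of a finite family of non-empty subcomplexes $X_i$, with nerve $N$.
\begin{enumerate}
\item[(a)] If every non-empty intersection $X_{i_1}\cap\cdots\cap X_{i_t}$, $t\geq 1$, is contractible, then $X\simeq N$.
\item[(b)] Let $k\geq 0$. If every non-empty intersection $X_{i_1}\cap\cdots\cap X_{i_t}$, $t\geq 1$, is $(k-t+1)$--connected, then $X$ is $k$--connected if and only if $N$ is.
\end{enumerate}
\end{thm}

See \cite[Theorem 10.6]{B95} for simplicial complexes and \cite[Theorem 1.1 and \S2.3]{R23} for CW complexes. We need (b) only for finite simplicial complexes.

\subsection{Hyperplane arrangements}
All vector spaces are finite dimensional over $\FF_p$. A \emph{flat} is a coset $A=a+D$ of a linear subspace $D$, called its \emph{direction}. A \emph{hyperplane} of $A$ is the zero set of an affine function on $A$ whose linear part $\ell\in D^*$ is non-zero. The \emph{rank} of a family of hyperplanes is the dimension of the span of their linear parts.

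The next lemma is well known in the language of geometric semilattices \cite{WW86}. We include the usual proof by deletion and restriction.

\begin{lem}\label{arrangement}
The nerve $N$ of a finite family $(H_i)_{i\in I}$ of hyperplanes of rank $k$ is $(k-2)$--connected.
\end{lem}

\begin{proof}
We use induction on $|I|$; for $I=\emptyset$ there is nothing to prove. If the linear parts $\ell_i$ are linearly independent, then the hyperplanes have a common point and $N$ is a simplex. Otherwise choose $i$ so that $\ell_i$ lies in the span of the others. The family indexed by $I-\{i\}$ still has rank $k$, so its nerve $N'$ is $(k-2)$--connected. Now $N$ is obtained from $N'$ by attaching a cone along the link $L$ of $i$. Hence it suffices to show that $L$ is $(k-3)$--connected.

Let $J=\{j\neq i\mid H_j\cap H_i\neq\emptyset\}$. Then $L$ is the nerve of $(H_j\cap H_i)_{j\in J}$. If $H_j=H_i$ for some $j\in J$, then $L$ is a cone. If not, this is a family of hyperplanes of $H_i$. Its rank is $k-1$, because the restrictions of all the $\ell_j$ to $\ker\ell_i$ span a space of dimension $k-1$, and those with $j\notin J$ are zero. The induction hypothesis applies.
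\end{proof}

\section{Covering orthogonality complexes}\label{covering}

This section contains the main step. Let $W$ be a vector space with a bilinear form $\omega$, possibly degenerate, which is alternating: $\omega(w,w)=0$ for all $w$. For $A\subset W$ let $K(A)$ be the simplicial complex whose simplices are the non-empty sets of pairwise orthogonal elements of $A$.

If $A$ is a flat with direction $D$, we define its \emph{genus} $g(A)$ to be half the rank of $\omega|_D$. Passing to a hyperplane of $A$ lowers the genus by at most one, since in a suitable basis it deletes one row and one column of the Gram matrix.

\begin{thm}\label{connected}
If $A\subset W$ is a flat with $g(A)\geq r$, then $K(A)$ is $(r-1)$--connected.
\end{thm}

\begin{proof}
We use induction on $r$. For $r\leq 0$ the statement holds because $A\neq\emptyset$, so let $r\geq 1$. Let $D$ be the direction of $A$ and $R=D\cap D^\perp$ its radical. For $w\in W$ put $\ell_w=\omega(w,-)|_D$. The subspace
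$$
\Lambda=\{\ell_u\mid u\in D\}\subset D^*
$$
has dimension $\dim D/R=2g(A)$, so it consists of all the functionals that vanish on $R$.

Suppose that $\ell_a=\ell_u$ for some $a\in A$ and $u\in D$. Then $c=a-u\in A$ is orthogonal to $D$ and to itself, hence to all of $A=c+D$. In this case $K(A)$ is a cone with apex $c$, and we are done.

We may therefore assume that $\ell_a$ is non-zero on $R$ for every $a\in A$. Then $H_a=A\cap a^\perp$ is a hyperplane of $A$ with direction $\ker \ell_a$, and $\ker\ell_a+R=D$. Since $R$ is the radical of $D$, this gives
\begin{equation}\label{free}
g(H_a)=g(A).
\end{equation}
The subcomplex $K(H_a)$ is the closed star of the vertex $a$. These stars cover $K(A)$, and
$$
K(H_{a_1})\cap\cdots\cap K(H_{a_t})=K(H_{a_1}\cap\cdots\cap H_{a_t}).
$$
We claim that such an intersection is $(r-t)$--connected whenever it is non-empty. For $t=1$ it is a cone. For $t\geq2$, the first hyperplane does not lower the genus by \eqref{free}, and each of the others lowers it by at most one. Thus $H_{a_1}\cap\cdots\cap H_{a_t}$ has genus at least $r-t+1$. As $r-t+1<r$, the claim follows from the induction hypothesis.

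The nerve of the cover is the nerve of the family of hyperplanes $(H_a)_{a\in A}$. This family has rank at least $2r$, because the differences $\ell_a-\ell_{a'}$ exhaust $\Lambda$. By Lemma \ref{arrangement} the nerve is $(2r-2)$--connected, and $2r-2\geq r-1$. Theorem \ref{nerve}(b) with $k=r-1$ finishes the proof.
\end{proof}

\section{Poset of isotropic flats}\label{flats}

We now single out one flat and determine the homotopy type of its complex. Let $V$ be a vector space of dimension $2r$ with a non-degenerate alternating form $\bi$. On $W=V\oplus\FF_p\oplus\FF_p$ consider the non-degenerate alternating form
$$
\omega\big((v,z,s),(v',z',s')\big)=\bi(v,v')+zs'-z's .
$$
For the rest of the paper
$$
A=V\times\FF_p\times\{1\}.
$$
This flat has $p^{2r+1}$ points and genus $r$. Call a flat \emph{isotropic} if its elements are pairwise orthogonal, and let $\xX$ be the poset of isotropic flats contained in $A$, ordered by inclusion.

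\subsection{Three models}
Given a surjection of sets $\varphi:S\rightarrow A$, let $Y(\varphi)$ be the simplicial set whose $n$--simplices are the tuples $(x_0,\dots,x_n)\in S^{n+1}$ for which the $\varphi(x_i)$ are pairwise orthogonal. Faces delete an entry and degeneracies repeat one.

\begin{lem}\label{models}
There are homotopy equivalences $|Y(\varphi)|\simeq K(A)\simeq\xX$.
\end{lem}

\begin{proof}
Each $C\in\xX$ determines a contractible subcomplex of each of the three spaces. In $Y(\varphi)$ it is the simplicial set of all tuples in the non-empty set $\varphi^{-1}(C)$. In $K(A)$ it is the simplex $K(C)$, and in $\xX$ it is the cone $\xX_{\leq C}$. These subcomplexes cover, since the affine span of a set of pairwise orthogonal vectors is isotropic. In all three cases the subcomplexes of $C_1,\dots,C_t$ have empty intersection if $C_1\cap\cdots\cap C_t=\emptyset$, and otherwise they intersect in the subcomplex of $C_1\cap\cdots\cap C_t$. So the three covers have the same nerve and Theorem \ref{nerve}(a) applies.
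\end{proof}

Since $A$ is a hyperplane of $W$ not containing $0$, taking the linear span $C\mapsto\langle C\rangle$ identifies $\xX$ with the poset of isotropic linear subspaces of $W$ that meet $A$. Here $\dim\langle C\rangle=\dim C+1$. Isotropic subspaces of $W$ have dimension at most $r+1$, so
\begin{equation}\label{dim}
\dim\xX\leq r .
\end{equation}

\subsection{Euler characteristic}
For a finite poset $\pP$ put $e(\pP)=1-\chi(\pP)$. The chains with least element $x$ contribute $e(\pP_{>x})$ to $\chi(\pP)$. Let $\iI_n$ be the poset of non-zero isotropic subspaces of a non-degenerate alternating space of dimension $2n$. The following count is classical; it gives the degree of the Steinberg representation.

\begin{lem}\label{steinberg}
We have $e(\iI_n)=(-1)^np^{n^2}$.
\end{lem}

\begin{proof}
The poset $\iI_0$ is empty, so $e(\iI_0)=1$. For $n\geq1$ fix a line $L$. The subposet $\qQ=\{U\in\iI_n\mid U\cap L^\perp\neq0\}$ is contractible by means of
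$$
U\;\supset\; U\cap L^\perp\;\subset\;(U\cap L^\perp)+L\;\supset\; L .
$$
Its complement consists of the $p^{2n-1}$ lines $M\not\subset L^\perp$. These are minimal elements, and passing to $M^\perp/M$ gives $(\iI_n)_{>M}\cong\iI_{n-1}$. Hence $\chi(\iI_n)=1+p^{2n-1}e(\iI_{n-1})$, that is, $e(\iI_n)=-p^{2n-1}e(\iI_{n-1})$.
\end{proof}

\begin{pro}\label{wedge}
For $r\geq2$ the poset $\xX$ is homotopy equivalent to a wedge of $d(p,r)$ spheres of dimension $r$.
\end{pro}

\begin{proof}
By Theorem \ref{connected} and Lemma \ref{models} the poset $\xX$ is $(r-1)$--connected. In view of \eqref{dim}, the theorems of Hurewicz and Whitehead show that it is homotopy equivalent to a wedge of $d$ spheres of dimension $r$, where $(-1)^rd+1=\chi(\xX)$.

Counting ordered bases shows that a non-degenerate alternating space of dimension $2r$ has
$$
N_j=\prod_{t=0}^{j-1}\frac{p^{2r-t}-p^t}{p^j-p^t}
$$
isotropic subspaces of dimension $j$. The $j$--dimensional members of $\xX$ through a point $a\in A$ correspond to the $j$--dimensional isotropic subspaces of $a^\perp/\langle a\rangle$, so there are $N_j$ of them. Each has $p^j$ points. Therefore $\xX$ has $p^{2r+1-j}N_j$ members of dimension $j$. For such a member $C$, passing to $\langle C\rangle^\perp/\langle C\rangle$ gives $\xX_{>C}\cong\iI_{r-j}$. By Lemma \ref{steinberg},
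$$
\chi(\xX)=\sum_{C\in\xX}e(\xX_{>C})=\sum_{j=0}^r p^{2r+1-j}N_j\,(-1)^{r-j}p^{(r-j)^2},
$$
which is the right-hand side of \eqref{d}.
\end{proof}

For example $d(2,2)+1=512-480+120$, which recovers the $151$ spheres found in \cite{O14}.

\section{Classifying space for commutativity}\label{secapp}

It remains to exhibit $Y(\varphi)$, for a suitable $\varphi$, as a covering space of $B(2,E)$.

Let $E$ be an extraspecial $p$--group. Its center, commutator subgroup and Frattini subgroup coincide and have order $p$. We identify $[E,E]$ with the additive group of $\FF_p$ and write $\nu:E\rightarrow V=E/Z(E)$ for the quotient map. The commutator $[g,h]=ghg^{-1}h^{-1}$ defines a non-degenerate alternating form $\bi(\nu g,\nu h)=[g,h]$ on $V$. Let $A$ and $\omega$ be constructed from $(V,\bi)$ as in \S\ref{flats}.

\subsection{A covering of $B(2,E)$}
The $n$--simplices of $B(2,E)$ are the tuples $(g_1,\dots,g_n)$ of pairwise commuting elements, with the faces and degeneracies of the bar construction $BE$. We have $\pi=\{(g,h)\in E\times E\mid gh\in[E,E]\}$. Define maps of sets
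$$
\delta:E\rightarrow\pi,\quad \delta(g)=(g,g^{-1}),\qquad\qquad
\varphi:\pi\rightarrow A,\quad \varphi(g,h)=(\nu g,\,gh,\,1).
$$
The elements of $\pi$ are the pairs $(g,g^{-1}z)$ with $g\in E$ and $z\in[E,E]$, so $\varphi$ is surjective.

\begin{lem}\label{dictionary}
For $x,y\in\pi$ we have $\omega(\varphi x,\varphi y)=0$ if and only if $x^{-1}y\in\delta(E)$.
\end{lem}

\begin{proof}
Write $x=(g,g^{-1}z)$ and $y=(h,h^{-1}z')$. Then $x^{-1}y=(g^{-1}h,\;gh^{-1}z^{-1}z')$. This element lies in $\delta(E)$ exactly when the product of its two coordinates is trivial. That product is $[g^{-1},h]z^{-1}z'$, which in additive notation equals
\[
-\bi(\nu g,\nu h)-z+z'=-\omega(\varphi x,\varphi y). \qedhere
\]
\end{proof}

\begin{pro}\label{cover}
The group $\pi$ acts freely on $Y(\varphi)$, and $Y(\varphi)/\pi\cong B(2,E)$.
\end{pro}

\begin{proof}
By Lemma \ref{dictionary} the simplices of $Y(\varphi)$ are the tuples $(x_0,\dots,x_n)$ in $\pi$ with $x_i^{-1}x_j\in\delta(E)$ for all $i,j$. Left translation preserves this condition and is a free action. Define
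$$
q:Y(\varphi)\rightarrow BE,\qquad q(x_0,\dots,x_n)=(h_0^{-1}h_1,\;h_1^{-1}h_2,\;\dots,\;h_{n-1}^{-1}h_n),
$$
where $h_i$ is the first coordinate of $x_i$. This map is simplicial and constant on orbits.

Each orbit contains exactly one simplex with $x_0=1$, and that simplex has the form $(1,\delta h_1,\dots,\delta h_n)$. Since $\varphi(\delta h)=(\nu h,0,1)$, a tuple of this form is a simplex if and only if the $h_i$ commute pairwise. Finally $(h_1,\dots,h_n)\mapsto(h_1,h_1^{-1}h_2,\dots,h_{n-1}^{-1}h_n)$ is a bijection of $E^n$ that preserves the subgroup generated by the entries. Hence $q$ maps the set of orbits bijectively onto the set of commuting $n$--tuples.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{cover} the map $|Y(\varphi)|\rightarrow B(2,E)$ is a principal $\pi$--bundle. Its classifying map gives a homotopy fibration sequence
$$
|Y(\varphi)|\rightarrow B(2,E)\rightarrow B\pi .
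$$
By Lemma \ref{models} and Proposition \ref{wedge} we have $|Y(\varphi)|\simeq\xX\simeq\bigvee^{d(p,r)}\sS^r$. As $r\geq2$, this space is simply connected, so it is the universal cover of $B(2,E)$. \qed

\subsection{Groups with a larger center}
The equality $Z(E)=[E,E]$ served only to identify $V$ with the Frattini quotient. Let $G$ be any finite group whose commutator subgroup is central of order $p$. Then $[g^p,h]=[g,h]^p=1$, so $G/Z(G)$ is an $\FF_p$--vector space on which the commutator is a non-degenerate alternating form. If its dimension is $2r\geq4$, the proof applies unchanged, and Theorem \ref{main} holds with $G$ in place of $E$. This includes the almost extraspecial $2$--groups considered at the end of \cite{O18}.

\end{document}
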